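\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\sch}{\mathsf{s}}
\newcommand{\Mbar}{\overline{M}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}[Lemma]{Corollary}

\begin{document}
\title{Quantum cohomology of symplectic quotients by finite linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Okounkov and Pandharipande computed quantum multiplication by the divisor on
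the Hilbert scheme of points of $\C^2$ or, equivalently, on the orbifold
$[(\C^2)^n/S_n]$. We extend their formula from $S_n$ to every finite group
$G\subset GL(\fh)$ acting on $\fh\oplus\fh^*$. The answer is a closed
expression in the characters of $G$. For a complex reflection group, the
operators are singular exactly where the Hecke algebra is not semisimple. For
a Coxeter group, their diagonal entries are, up to constants, logarithmic
derivatives of the Schur elements.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $G\subset GL(\fh)$ be a finite group of linear transformations of a
complex vector space of dimension $n$. The quotient
$$
\cX=[(\fh\oplus\fh^*)/G]
$$
is a holomorphic symplectic orbifold. The torus $T=(\C^*)^2$ acts on $\cX$
with weight $t_1$ on $\fh$ and weight $t_2$ on $\fh^*$.

When $G=S_n$ permutes the coordinates of $\fh=\C^n$, the quotient is resolved
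by the Hilbert scheme of $n$ points of the plane. The main theorem of Okounkov
and Pandharipande \cite{OP} is a Fock space formula for the operator $\MM_D$
of $T$-equivariant quantum multiplication by the divisor class of the Hilbert
scheme. Using that theorem and \cite{BP}, Bryan and Graber \cite{BG} showed
that the Hilbert scheme and $\cX$ have the same quantum ring. The divisor
becomes a multiple of the class of transpositions, and the quantum parameters
are related by $-q=e^{iu}$. The formula of \cite{OP} can therefore be read as
a statement about the symmetric group.

Our main result, Theorem \ref{T1}, extends that statement to all $G$. The
divisor classes of $\cX$ are the conjugacy classes of reflections. We compute
quantum multiplication by each of them, to all orders in the quantum
parameters and for independent $t_1,t_2$. The only data which enter are the
irreducible characters of $G$ and the eigenvalues of its elements on $\fh$.
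The operator of \cite{OP} is recovered in Section \ref{sym}.

For most groups there is no analogue of the Hilbert scheme. Among irreducible
complex reflection groups, only the symmetric groups, the wreath products
$G(m,1,n)$, and $G_4$ give quotients with a projective symplectic resolution
\cite{Bel}. Theorem \ref{T1} applies equally to all the others, for example to
the Coxeter groups of types $D$, $E$, $F$, and $H$.

The groups treated here are the finite subgroups of the symplectic group which
preserve a Lagrangian subspace. We do not obtain a formula for the remaining
finite symplectic groups. As explained in Section \ref{quat}, such a formula
would need a different shape.

\subsection{Quantum differential equation}

The operators $\MM_D$ define a flat connection $\partial_D-\MM_D(u)$ on the
space of quantum parameters. For $S_n$, its poles in the region
$q\ne0,\infty$ are the points where $-q$ is a root of unity of order between
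$2$ and $n$. These are also the points where the Hecke algebra of $S_n$ with
parameter $-q$ fails to be semisimple.

The coincidence holds for every complex reflection group, see Theorem
\ref{T2}. The residues of the connection turn out to be the coefficients of a
Jantzen sum formula for the rational Cherednik algebra. Theorem \ref{T3}
identifies the diagonal part of the connection with the logarithmic
derivatives of the Schur elements of the Hecke algebra. It is unconditional
for finite Coxeter groups, and for them it also gives a uniform product
formula for the Schur elements.

\subsection{Relation to earlier work}

The theorem of \cite{OP} has been extended in the direction of smooth spaces:
to Hilbert schemes of $A_m$-resolutions \cite{MOb}, to Nakajima quiver
varieties \cite{MO}, and to critical loci in quiver varieties \cite{COZZ}. See
\cite{BMO} for the general picture of symplectic resolutions. On the orbifold
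side, closed formulas are known for $S_n$ \cite{BG,BP}, for cyclic groups
\cite{BGP,CCIT}, and for $G(m,1,n)$ \cite{ZZ}. In each of these cases the
quotient has a symplectic resolution.

Two ideas in the proof of Theorem \ref{T1} are borrowed. The reduction to a
calculation modulo $(t_1+t_2)^2$ comes from Sections 3.3 and 3.4 of \cite{OP}.
The use of Mumford's relation and of Tseng's Riemann--Roch formula \cite{Ts}
to evaluate the first order term is due, for cyclic groups, to J.~Zhou
\cite{Zh}. The step which makes a general group tractable is Lemma \ref{key}:
between two distinct irreducible characters, the Riemann--Roch formula
collapses to the binomial theorem.

The proofs of Theorems \ref{T2} and \ref{T3} use the deformed de Rham complex
of Dunkl and Opdam \cite{DO} and the KZ functor of \cite{GGOR}. The lattice
argument in Section \ref{pf3} is modeled on the relation between Gram matrices
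and Schur elements of symmetric cellular algebras \cite{Li}.

\section{The operator $\MM_D$}

\subsection{Class algebra formalism}

We write $\hbar=t_1+t_2$. Let $e^{2\pi i\theta_j(g)}$, with
$0\le\theta_j(g)<1$, be the $n$ eigenvalues of $g\in G$ on $\fh$, and set
$$
a(g)=\sum_j\theta_j(g)\,,\qquad f(g)=\dim\fh^g\,.
$$
Then $a(g)+a(g^{-1})=n-f(g)$.

Let $Z$ be the center of the group algebra $\C G$, with elements
$v=\sum v(g)\,g$. The $T$-equivariant orbifold cohomology of $\cX$ is
$Z\otimes\C[t_1,t_2]$. The sum of the conjugates of $g$ is the unit class of
the corresponding twisted sector and has complex degree $n-f(g)$. The degree
$1$ part $Z^1\subset Z$ thus consists of the elements supported on
reflections. The letter $s$ will always denote a reflection, of any order.

As in \cite{BG}, the small quantum product depends on a parameter $u\in Z^1$.
Multiplication by $D\in Z^1$ is the operator $\MM_D=\MM_D(u)$ defined by
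\begin{equation}\label{defM}
(\MM_D\,v,w)=\sum_{m\ge0}\frac1{m!}\,
\langle v,w,D,\underbrace{u,\dots,u}_{m}\rangle\,.
\end{equation}
The brackets are the genus $0$ equivariant Gromov--Witten invariants of $\cX$,
recalled in Section \ref{defs}, and $(v,w)=\langle v,w,1\rangle$ is the
Poincar\'e pairing.

For an irreducible character $\chi$, let
$$
v_\chi=\frac1{|G|}\sum_g\overline{\chi(g)}\,g\,.
$$
The elements $\chi(1)\,v_\chi$ are the primitive idempotents of $Z$. A class
function $\phi$ acts on $Z$ by $\phi\circ v=\sum\phi(g)v(g)\,g$, and
$$
\phi\circ v_\chi=\sum_\rho[\phi]_{\rho\chi}\,v_\rho\,,\qquad
[\phi]_{\rho\chi}=\frac1{|G|}\sum_g\phi(g)\,\rho(g)\,\overline{\chi(g)}\,.
$$

Two rescalings will be used. For $v\in Z$ and $u\in Z^1$, put
$$
\widehat v=\big(e^{-\pi ia}\,t_2^{f}\big)\circ v\,,\qquad
\widetilde u=e^{\pi ia}\circ u\,.
$$
The vectors $|\chi\rangle=\widehat{v}_\chi$ form a basis of the orbifold
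cohomology once $t_2$ is inverted. In the algebra $Z$ we have
$\widetilde u\,v_\chi=u_\chi v_\chi$, where
$$
u_\chi=\sum_s e^{\pi ia(s)}\,u(s)\,\frac{\chi(s)}{\chi(1)}\,.
$$
The same notation applies to $D\in Z^1$.

\subsection{Main theorem}

For distinct irreducible characters $\rho$ and $\chi$, define
\begin{equation}\label{defF}
F_{\rho\chi}(y)=\frac1{|G|}\sum_{g\in G}\rho(g)\,\overline{\chi(g)}\,
\sum_{j=1}^n\frac{e^{\theta_j(g)\,y}}{e^y-1}\,.
\end{equation}
The pole at $y=0$ cancels by orthogonality of characters, and
$F_{\rho\chi}(0)=[a]_{\rho\chi}$.

\begin{Theorem}\label{T1}
Let $G\subset GL(\fh)$ be any finite group, let $D\in Z^1$, and write
$\MM_D\,|\chi\rangle=\sum_\rho M_{\rho\chi}\,|\rho\rangle$. For
$\rho\ne\chi$,
\begin{equation}\label{off}
M_{\rho\chi}=\hbar\,(D_\chi-D_\rho)\,F_{\rho\chi}(u_\rho-u_\chi)\,.
\end{equation}
The diagonal entries are
\begin{multline}\label{diag}
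M_{\chi\chi}=\sum_s e^{\pi ia(s)}D(s)\,\big(t_2-a(s)\hbar\big)\,
\frac{\chi(s)}{\chi(1)}\\
-\sum_{\rho\ne\chi}\frac{\rho(1)}{\chi(1)}
\big(M_{\chi\rho}(u)-M_{\chi\rho}(0)\big)\,.
\end{multline}
\end{Theorem}

In particular, the series \eqref{defM} converges near $u=0$ and continues to a
meromorphic function on $Z^1$.

\begin{Corollary}\label{gen}
If the entries $M_{\chi\chi}$ are pairwise distinct functions of $u,t_1,t_2$,
then $D$ generates the small quantum ring of $\cX$ over the fraction field of
$\C[t_1,t_2][[u]]$.
\end{Corollary}

\subsection{Hecke algebras}\label{hecke}

Suppose $G$ is generated by reflections. Let $\alpha_s\in\fh^*$ be an equation
of the hyperplane fixed by $s$, and set
\begin{equation}\label{defc}
c(s)=\frac{e^{\pi ia(s)}\,u(s)}{2\pi i}\,,\qquad c_\chi=\frac{u_\chi}{2\pi i}\,.
\end{equation}
Every representation of $G$ gives an equivariant flat connection
\begin{equation}\label{KZ}
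d-\sum_s c(s)\,(1-s)\,d\log\alpha_s
\end{equation}
on the complement $\fh^{\rm reg}$ of the hyperplanes. Let $\HH_u$ be the Hecke
algebra of \cite{BMR} whose parameters are the eigenvalues of the local
monodromies of \eqref{KZ}. It is a quotient of the group algebra of
$\pi_1(\fh^{\rm reg}/G)$, and its dimension is $|G|$, see \cite{E}. For a
Coxeter group, $\HH_u$ is the Iwahori--Hecke algebra: after rescaling, its
generators satisfy
$$
\big(T_s-e^{iu(s)}\big)\big(T_s+1\big)=0\,.
$$

\begin{Theorem}\label{T2}
Let $G$ be a complex reflection group. The operators $\MM_D$, $D\in Z^1$, are
all regular at $u$ if and only if $\HH_u$ is semisimple.
\end{Theorem}

The monodromy of \eqref{KZ} deforms each irreducible character $\chi$ of $G$
to a character of $\HH_u$, which we again call $\chi$. A {\em symmetrizing
trace} on the generic Hecke algebra is a trace whose associated bilinear form
is perfect over the ring of Laurent polynomials in the parameters. Such a
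trace exists for finite Coxeter groups \cite{GP} and for $G(m,1,n)$ \cite{MM},
and its existence in general was conjectured in \cite{BMM}. Writing the trace
as $\sum_\chi\chi/\sch_\chi$ defines the {\em Schur elements} $\sch_\chi(u)$.

\begin{Theorem}\label{T3}
Let $G$ be a finite Coxeter group or, more generally, a complex reflection
group whose generic Hecke algebra has a symmetrizing trace. Then
$$
M_{\chi\chi}(u)-M_{\chi\chi}(0)=\hbar\,
\big(\partial_D\log\sch_\chi(u)-\partial_D\log\sch_\chi(0)\big)\,.
$$
\end{Theorem}

\subsection{The symmetric group}\label{sym}

Let $G=S_n$ and $\fh=\C^n$. Let $D$ be the sum of the transpositions, and
write the quantum parameter as $uD$ with $u\in\C$. Sending a permutation of
cycle type $\nu$ to the power sum $p_\nu$ identifies $Z$ with the degree $n$
part of Fock space, where $\alpha_{-k}=p_k$ and
$\alpha_k=k\,\partial/\partial p_k$. The vector $v_\lambda$ becomes the Schur
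function, and $D_\lambda$ is $i$ times the sum of the contents of $\lambda$.

Let $A^k=\alpha_{-k}\alpha_k$. The operator $A^k/k$ counts $k$-cycles, so it
commutes with $v\mapsto\widehat v$. A $k$-cycle contributes
$(e^{y/k}-1)^{-1}$ to the inner sum in \eqref{defF}. Hence, for
$\mu\ne\lambda$,
\begin{equation}\label{dualform}
M_{\mu\lambda}(u)-M_{\mu\lambda}(0)=
-\hbar\sum_{k>0}\frac{N}{2k}\,\cot\frac{Nu}{2k}\;A^k_{\mu\lambda}\,,
\qquad N=|D_\mu-D_\lambda|\,.
\end{equation}

In the fermionic description of Fock space, the off-diagonal part of $A^k$
moves one particle up by $k$ and another down by $k$. So $A^k_{\mu\lambda}$
vanishes for all $k$ unless $\mu$ is obtained from $\lambda$ by replacing two
occupied sites $p,p'$ by two empty sites $r,r'$ with $p+p'=r+r'$. In that
case,
$$
A^k_{\mu\lambda}=\pm\big(\delta_{k,|r-p|}-\delta_{k,|r'-p|}\big)\,,\qquad
N=\tfrac12\,\big|p^2+p'^2-r^2-r'^2\big|=|r-p|\,|r'-p|\,.
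$$
The substitution $k\mapsto N/k$ therefore changes the sign of
$A^k_{\mu\lambda}$, and \eqref{dualform} equals
$\hbar\sum_k\frac k2\cot\frac{ku}2\,A^k_{\mu\lambda}$. Equation \eqref{diag}
says that $\MM_D(u)-\MM_D(0)$ annihilates the unit, which fixes the diagonal.
Adding the classical product \eqref{cup}, we obtain
\begin{multline*}
\MM_D=\hbar\sum_{k>0}\Big(\frac k2\cot\frac{ku}2-\frac12\cot\frac u2\Big)
\alpha_{-k}\alpha_k\\
+\frac12\sum_{k,l>0}\big(t_1t_2\,\alpha_{-k}\alpha_{-l}\alpha_{k+l}
+\alpha_{-k-l}\alpha_k\alpha_l\big)\,.
\end{multline*}
Let $\epsilon$ multiply $p_\nu$ by $i^{\,n-\ell(\nu)}$. After the substitution
$-q=e^{iu}$, the operator $-i\,\epsilon^{-1}\MM_D\,\epsilon$ is exactly the
operator of Theorem 1 of \cite{OP}.

\subsection{The Calogero--Sutherland limit}

At $q=0$, the operator of \cite{OP} becomes the Calogero--Sutherland
Hamiltonian. The corresponding limit exists for every $G$. Let $u\to\infty$
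along a generic real ray in $Z^1$. By \eqref{defF}, an off-diagonal entry
$M_{\rho\chi}$ tends to
$$
\hbar\,(D_\rho-D_\chi)\,[f]_{\rho\chi}
$$
if ${\rm Re}\,u_\rho<{\rm Re}\,u_\chi$, and to $0$ otherwise. The limit is thus
a triangular matrix with eigenvalues linear in $t_1$ and $t_2$, even when the
quotient has no symplectic resolution.

\section{Proof of Theorem \ref{T1}}

\subsection{Definitions}\label{defs}

The $T$-fixed locus of $\cX$ is $BG$. For $N\ge3$, the moduli space
$\Mbar_{0,N}(BG)$ of twisted stable maps is smooth and proper of dimension
$N-3$. Let $p$ be its projection to $\Mbar_{0,N}$. For $v_i\in Z$, we
abbreviate
$$
\int_{v_1,\dots,v_N}\gamma\ =\
\int_{\Mbar_{0,N}(BG)}\gamma\ \prod_i{\rm ev}_i^*(v_i)\,.
$$
With the usual normalization of the fundamental class \cite{JK},
\begin{equation}\label{tqft}
p_*\prod_i{\rm ev}_i^*(v_i)=\tau(v_1\cdots v_N)\,,\qquad
\tau(v)=\frac{v(1)}{|G|}\,.
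\end{equation}

The representation $\fh$ defines a vector bundle $\cE$ on the universal curve
$\pi$. The Gromov--Witten invariants of $\cX$ are defined by localization,
\begin{equation}\label{gw}
\langle v_1,\dots,v_N\rangle=\int_{v_1,\dots,v_N}
\frac1{e_T(R\pi_*\cE)\,e_T(R\pi_*\cE^*)}\,,
\end{equation}
where $T$ acts on $\cE$ and $\cE^*$ with weights $t_1$ and $t_2$.

Where the monodromies at the markings are conjugate to $g_1,\dots,g_N$, the
rank of $R\pi_*\cE$ is $n-\sum a(g_i)$ by orbifold Riemann--Roch. Let
$\ch_k=\ch_k(R\pi_*\cE)$. Mumford's relation for $G$-covers, see
\cite{BGP,Ts}, reads
$$
\ch_k(R\pi_*\cE^*)=(-1)^{k+1}\ch_k\,,\qquad k\ge1\,.
$$
The integrand of \eqref{gw} is therefore
\begin{equation}\label{integrand}
t_1^{\sum a(g_i)-n}\ t_2^{\sum a(g_i^{-1})-n}\
\exp\Big(\sum_{k\ge1}(k-1)!\,\big((-t_1)^{-k}-t_2^{-k}\big)\ch_k\Big)\,.
\end{equation}

We also need a bound on the denominators of \eqref{gw}. Let $\Gamma\subset G$
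be the stabilizer of a connected component of a $G$-cover. Its conjugacy class
is locally constant on the moduli space. The sheaves $R^0\pi_*\cE$ and
$R^0\pi_*\cE^*$ are flat bundles of rank $\dim\fh^\Gamma$, so they have no
rational Chern classes, and the sheaves $R^1\pi_*$ are vector bundles. Since
$\Gamma$ contains a conjugate of each $g_i$, we have
$\dim\fh^\Gamma\le f(g_i)$. Thus, if $v_i$ is the class sum of $g_i$,
\begin{equation}\label{poly}
(t_1t_2)^{\min_i f(g_i)}\,\langle v_1,\dots,v_N\rangle\in\C[t_1,t_2]\,.
\end{equation}

\subsection{The classical product}

By \eqref{tqft} and \eqref{integrand} with $N=3$, the pairing is
\begin{equation}\label{pair}
(v,w)=\frac1{|G|}\sum_g(t_1t_2)^{-f(g)}\,v(g)\,w(g^{-1})\,,
\end{equation}
and the product at $u=0$ is the restriction to $Z$ of
\begin{equation}\label{cup}
g\cup h=t_1^{\,b(g,h)}\,t_2^{\,b(h^{-1},g^{-1})}\,gh\,,\qquad
b(g,h)=a(g)+a(h)-a(gh)\,.
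\end{equation}
On a curve with monodromies $g,h,(gh)^{-1}$, we have
$$
b(g,h)=\dim H^1(\cE)-\dim H^0(\cE)+f(gh)\,,
$$
so $b(g,h)$ is a nonnegative integer.

\begin{Lemma}\label{cl}
Theorem \ref{T1} holds at $u=0$.
\end{Lemma}

\begin{proof}
For a reflection $s$, we have $b(s,g)+b(s^{-1},sg)=1$, so $b=b(s,g)$ is $0$ or
$1$. The two exponents in \eqref{cup} add up to $1-f(g)+f(sg)$. Hence,
$$
s\cup\widehat g=e^{\pi ia(s)}\,(-t_1)^b\,t_2^{1-b}\ \widehat{sg}
=e^{\pi ia(s)}\,(t_2-b\,\hbar)\ \widehat{sg}\,.
$$
Substituting $b=a(s)+a(g)-a(sg)$, we find $D\cup\widehat v=\widehat w$ with
$$
w=\big(t_2\,\widetilde D-\hbar\,a\circ\widetilde D\big)\,v
+\hbar\,\Big(a\circ(\widetilde Dv)-\widetilde D\,(a\circ v)\Big)\,.
$$
In the basis $v_\chi$, the first term is diagonal and gives the first sum in
\eqref{diag}. The second term has the entries
$\hbar\,(D_\chi-D_\rho)\,[a]_{\rho\chi}$.
\end{proof}

\subsection{Reduction to first order}

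For $m\ge2$, define an operator $\LL_m$ by
$$
(\LL_m v,w)=\frac1{m!}\,\langle v,w,\underbrace{u,\dots,u}_m\rangle\,.
$$
By \eqref{defM},
\begin{equation}\label{ML}
\MM_D(u)-\MM_D(0)=\sum_{m\ge2}\partial_D\,\LL_m\,.
\end{equation}

\begin{Lemma}\label{first}
There is an endomorphism $L_m$ of $Z$, independent of $t_1$ and $t_2$, such
that $\LL_m\widehat v=\hbar\,\widehat{L_mv}$. It is determined by
$$
\tau(w\,L_mv)=\frac1m\int_{v,w,\widetilde u,\dots,\widetilde u}\ch_{m-1}\,.
$$
\end{Lemma}

\begin{proof}
Let $v$ and $w$ be class sums on which $f$ takes the values $f_1$ and $f_2$.
The moduli space has dimension $m-1>0$. By \eqref{integrand}, the invariant
$\langle v,w,u,\dots,u\rangle$ is homogeneous in $t_1,t_2$ of degree
$1-f_1-f_2$ and vanishes when $\hbar=0$. By \eqref{poly}, its product with
$(t_1t_2)^{\min(f_1,f_2)}$ is a polynomial of degree $1-|f_1-f_2|$. This
polynomial is divisible by $\hbar$. It is therefore zero if $f_1\ne f_2$, and
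a constant multiple of $\hbar$ if $f_1=f_2$. Comparing with \eqref{pair}, we
see that $\LL_m/\hbar$ is independent of $t_1,t_2$ and preserves the grading
of $Z$ by $f$. The first claim follows.

It remains to compute modulo $\hbar^2$. We have
$$
(-t_1)^{-k}-t_2^{-k}\equiv k\,\hbar\,t_2^{-k-1}\mod\hbar^2\,,
$$
and the monomial in front of \eqref{integrand} is congruent to
$$
(-1)^n\,t_2^{\,m-f_1-f_2}\prod_j e^{\pi ia(g_j)}
$$
modulo $\hbar$. For all $v,w\in Z$, we conclude
$$
\langle\widehat v,\widehat w,u,\dots,u\rangle\equiv
(-1)^n\,\hbar\,(m-1)!\int_{v,w,\widetilde u,\dots,\widetilde u}\ch_{m-1}
\mod\hbar^2\,.
$$
Since $(\widehat v,\widehat w)\equiv(-1)^n\,\tau(vw)$ modulo $\hbar$ by
\eqref{pair}, the second claim follows.
\end{proof}

\subsection{Riemann--Roch}

Let $B_m(\theta)$ be the Bernoulli polynomials,
$$
\sum_{m\ge0}B_m(\theta)\,\frac{y^{m-1}}{m!}=\frac{e^{\theta y}}{e^y-1}\,,
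$$
and let $\beta_m$ be the class function $\beta_m(g)=\sum_jB_m(\theta_j(g))$.
Pushed forward to $\Mbar_{0,N}$, the formula of Tseng \cite{Ts} for the target
$BG$ states, for $m\ge2$,
\begin{align}\label{grr}
m!\ p_*\Big(\ch_{m-1}\prod_i{\rm ev}_i^*(v_i)\Big)
={}& n\,B_m(0)\,\tau(v_1\cdots v_N)\,\kappa_{m-1}\\
&-\sum_i\tau\big(v_1\cdots(\beta_m\circ v_i)\cdots v_N\big)\,\psi_i^{m-1}
\notag\\
&+\sum_{I\sqcup J}\tau\big((\beta_m\circ v_I)\,v_J\big)\
\iota_*\!\!\sum_{k+l=m-2}(-\psi_I)^k\,\psi_J^l\,.\notag
\end{align}
The last sum runs over the boundary divisors of $\Mbar_{0,N}$, written as
partitions of the markings with $1\in I$. Here $v_I=\prod_{i\in I}v_i$, the
map $\iota$ is the inclusion of the divisor, and $\psi_I,\psi_J$ are the
cotangent classes at the node on the components carrying $I$ and $J$.

\begin{Lemma}\label{key}
For $\rho\ne\chi$, the coefficient of $v_\rho$ in $L_mv_\chi$ is
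$$
-\frac{(u_\rho-u_\chi)^m}{m\cdot m!}\ [\beta_m]_{\rho\chi}\,.
$$
\end{Lemma}

\begin{proof}
Integrate \eqref{grr} with $N=m+2$, $v_1=v_\chi$, $v_2=v_\rho$, and all other
insertions equal to $\widetilde u$. Let
$$
C=\tau\big((\beta_m\circ v_\chi)\,v_\rho\big)
=[\beta_m]_{\rho\chi}\,\tau(v_\rho^2)\,.
$$
Since $v_\chi v_\rho=0$, the $\kappa$ term vanishes. So do the terms $\psi_i$
with $i>2$ and the boundary terms with $2\in I$. To evaluate the others, we
use only that the top power of a cotangent class on $\Mbar_{0,N}$ has degree
$1$.

The term $\psi_1$ contributes $-C\,u_\rho^m$. From
$B_m(1-\theta)=(-1)^mB_m(\theta)$ and $B_m(1)=B_m(0)$, we get
$\beta_m(g^{-1})=(-1)^m\beta_m(g)$. The term $\psi_2$ therefore contributes
$-C\,(-u_\chi)^m$.

Consider a divisor with $2\in J$ for which $I$ contains $j$ of the last $m$
markings, $1\le j\le m-1$. Its two factors have dimensions $j-1$ and $m-j-1$,
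so only $k=j-1$ survives. The contribution is
$$
(-1)^{j-1}\,C\,u_\chi^j\,u_\rho^{m-j}\,,
$$
and there are $\binom mj$ such divisors. The total is
$$
-C\sum_{j=0}^m\binom mj(-u_\chi)^j\,u_\rho^{m-j}=-C\,(u_\rho-u_\chi)^m\,.
$$
The claim now follows from Lemma \ref{first}.
\end{proof}

\subsection{Summation}

Let $\rho\ne\chi$ and $y=u_\rho-u_\chi$, so $\partial_Dy=D_\rho-D_\chi$. By
\eqref{ML} and Lemma \ref{key},
\begin{align*}
M_{\rho\chi}(u)-M_{\rho\chi}(0)
&=\hbar\,(D_\chi-D_\rho)\sum_{m\ge2}\frac{y^{m-1}}{m!}\,[\beta_m]_{\rho\chi}\\
&=\hbar\,(D_\chi-D_\rho)\,\big(F_{\rho\chi}(y)-F_{\rho\chi}(0)\big)\,.
\end{align*}
Together with Lemma \ref{cl}, this proves \eqref{off}. By the fundamental
class axiom, $\MM_D(u)-\MM_D(0)$ annihilates
$$
t_2^n\cdot1=\sum_\rho\rho(1)\,|\rho\rangle\,.
$$
Taking the coefficient of $|\chi\rangle$ and using Lemma \ref{cl} again, we
obtain \eqref{diag}. \qed

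\section{Properties of the quantum ring}

\subsection{Proof of Corollary \ref{gen}}

Set $t_2=1$. By Theorem \ref{T1}, the matrix of $\MM_D$ is
${\rm diag}(D_\chi)+\hbar\,W(u)$, and $W_{\rho\chi}=0$ whenever $\rho\ne\chi$
and $D_\rho=D_\chi$. As $\hbar\to0$, the eigenvalues are therefore
$$
D_\chi+\hbar\,W_{\chi\chi}(u)+o(\hbar)\,.
$$
By hypothesis, they are distinct for generic $u$ and small $\hbar\ne0$. The
minimal polynomial of $D$ then has degree $\dim Z$, so $D$ generates. \qed

\medskip
In contrast with the case of $S_n$, some hypothesis is needed. In the Weyl
group of type $D_4$, all reflections are conjugate. A sign change of one
coordinate induces a nontrivial automorphism of the quantum ring which fixes
$Z^1$, so $Z^1$ does not generate.

\subsection{Poles}\label{poles}

For $k\in\Z$, let
$$
J_k(\rho,\chi)=\frac1{|G|}\sum_g\tr_\fh(g^k)\,\rho(g)\,\overline{\chi(g)}\,.
$$
This is the multiplicity of $\rho$ in the virtual representation
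$\Psi^k(\fh^*)\otimes\chi$, where $\Psi^k$ is the Adams operation. It is an
integer, periodic in $k$, and $J_{-k}(\chi,\rho)=J_k(\rho,\chi)$. The Fourier
series
$$
B_m(\theta)=-m!\sum_{k\ne0}\frac{e^{2\pi ik\theta}}{(2\pi ik)^m}\,,
\qquad m\ge2\,,\quad0\le\theta\le1\,,
$$
gives the partial fraction expansion
\begin{equation}\label{pf}
F_{\rho\chi}(y)-F_{\rho\chi}(0)=\sum_{k\ne0}J_k(\rho,\chi)
\Big(\frac1{y-2\pi ik}+\frac1{2\pi ik}\Big)\,.
\end{equation}
In the notation \eqref{defc}, define
$$
P_{\rho\chi}=P_{\chi\rho}=\prod_{k\ne0}
\Big[\Big(1-\frac{c_\rho-c_\chi}k\Big)\,e^{(c_\rho-c_\chi)/k}\Big]^{J_k(\rho,\chi)}.
$$
Theorem \ref{T1} then takes the form
\begin{align}
M_{\rho\chi}(u)-M_{\rho\chi}(0)&=-\hbar\,\partial_D\log P_{\rho\chi}\,,
\qquad\rho\ne\chi\,,\notag\\
M_{\chi\chi}(u)-M_{\chi\chi}(0)&=\frac\hbar{\chi(1)}\,
\partial_D\log\prod_{\rho\ne\chi}P_{\rho\chi}^{\rho(1)}\,.\label{dlog}
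\end{align}
In particular, some $\MM_D$ is singular at $u$ if and only if
\begin{equation}\label{sing}
k+c_\chi-c_\rho=0\quad\text{and}\quad J_k(\rho,\chi)\ne0
\quad\text{for some $\rho$, $\chi$, and $k>0$}\,.
\end{equation}

\subsection{Dunkl operators}\label{dunkl}

From here through Section \ref{pf3}, $G$ is a reflection group. Let $E$ be the
representation with character $\chi$. The standard module of the rational
Cherednik algebra is $\Delta(\chi)=\C[\fh]\otimes E$. The vectors $y\in\fh$
act on it by the commuting Dunkl operators
$$
y\,(\phi\otimes e)=\partial_y\phi\otimes e+
\sum_sc(s)\,\alpha_s(y)\,\frac{\phi-s\phi}{\alpha_s}\otimes se\,.
$$
The costandard module $\nabla(\chi)$ has the same underlying graded
$G$-module, with $y$ acting by $\partial_y$. The canonical map
$$
S:\Delta(\chi)\to\nabla(\chi)
$$
is the unique graded map which is the identity in degree $0$ and commutes with
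all $y\in\fh$. Its kernel is the maximal proper submodule of $\Delta(\chi)$,
see \cite{GGOR}. In each degree, $S$ is polynomial in $c$ and equals the
identity at $c=0$.

Restrict the parameter to a line $u=z\,u_0$, and fix $z_0\in\C$. Let
$R=\C[[z-z_0]]$, with valuation $\nu$ and fraction field $K$. Over $R$, the
map $S$ is injective, and its cokernel $Q_k$ in degree $k$ is a finite
dimensional representation of $G$. The following is a sum formula in the sense
of Jantzen.

\begin{Lemma}\label{sum}
As series in $\xi$ over the representation ring of $G$,
$$
\sum_kQ_k\,\xi^k=\Big(\sum_j\Sym^j\fh^*\,\xi^j\Big)
\sum_{k>0}\sum_\rho\nu(k+c_\chi-c_\rho)\,J_k(\rho,\chi)\,\rho\,\xi^k\,.
$$
\end{Lemma}

\begin{proof}
Choose dual bases $x_j$ of $\fh^*$ and $y_j$ of $\fh$. Let $\varepsilon_j$ and
$\varepsilon_j^*$ denote exterior multiplication by $x_j$ and contraction with
$y_j$. On $\Delta(\chi)\otimes\Lambda^\bullet\fh^*$, consider the
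differentials
$$
d=\sum y_j\,\varepsilon_j\,,\qquad\delta=\sum x_j\,\varepsilon_j^*\,.
$$
Their anticommutator is the sum of the two operators
\begin{align*}
\sum_jx_jy_j&=\deg_\Delta+\,c_\chi-\sum_sc(s)\,s\otimes1\,,\\
\sum_{j,l}[y_j,x_l]\,\varepsilon_j\varepsilon_l^*
&=\deg_\Lambda+\sum_sc(s)\,s\otimes(1-s)\,.
\end{align*}
In the second line, we used that $1-s$ has rank one on $\fh^*$, so the
derivation of $\Lambda^\bullet\fh^*$ which extends it is again $1-s$.

Fix $k>0$ and $\rho$, and let
$$
\Omega^j=\Hom_G\big(\rho,\ \Delta(\chi)_{k-j}\otimes\Lambda^j\fh^*\big)\otimes K\,.
$$
On $\Omega^\bullet$, the operator $d\delta+\delta d$ is the nonzero scalar
$\sigma=k+c_\chi-c_\rho$. For the de Rham differential $d_0$, which is the
case $c=0$, the scalar is $k$. All three differentials are thus acyclic. With
$C^j=\ker\delta\cap\Omega^j$, we have
$$
\Omega^j=C^j\oplus d\,C^{j-1}=C^j\oplus d_0\,C^{j-1}\,.
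$$

Let $\Theta$ be the identity on $C^\bullet$, and let it send $dv$ to $d_0v$
for $v\in C^\bullet$. It acts on $\Omega^j/C^j\cong C^{j-1}$ by the scalar
$k/\sigma$. Both $\Theta$ and $S$ are isomorphisms of complexes from
$(\Omega^\bullet,d)$ to $(\Omega^\bullet,d_0)$. For an automorphism of an
acyclic complex, the alternating product of the determinants is $1$. Applying
this to $\Theta^{-1}S$, we find
$$
\prod_j\det\big(S|\,\Omega^j\big)^{(-1)^j}=(\sigma/k)^r\,,
$$
where
$$
r=\sum_j(-1)^j\dim C^j=\sum_j(-1)^{j-1}j\,\dim\Omega^j\,.
$$
Newton's identity $\Psi^k=\sum_j(-1)^{j-1}j\,\Sym^{k-j}\cdot\,\Lambda^j$ shows
$r=J_k(\rho,\chi)$. Taking valuations, we obtain
$$
\sum_j(-1)^j\,Q_{k-j}\otimes\Lambda^j\fh^*
=\sum_\rho\nu(k+c_\chi-c_\rho)\,J_k(\rho,\chi)\,\rho\,.
$$
The Lemma follows, since the series $\sum_j\Lambda^j\fh^*(-\xi)^j$ is inverse
to $\sum_j\Sym^j\fh^*\,\xi^j$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

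We use the following results of \cite{GGOR} on category $\cO$ of the Cherednik
algebra. They hold over $\C$ and over $R$, see Section 5 of \cite{R}. The
assumption $\dim\HH_u=|G|$ made in those papers is now a theorem \cite{E}.
\begin{enumerate}
\item[(i)] Category $\cO$ is the category of modules over a split
quasi-hereditary algebra $A$, with standard objects $\Delta(\chi)$ and
costandard objects $\nabla(\chi)$. Any order may be used in which $\rho<\chi$
whenever $c_\rho-c_\chi\in\Z_{>0}$ at the closed point.
\item[(ii)] We may choose $A$ with an idempotent $e$ such that $eAe$ is the
Hecke algebra. The KZ functor $M\mapsto eM$ takes $\Delta(\chi)$ to the
monodromy representation of \eqref{KZ}. Over $\C$, the dimension of $eM$ is
the generic rank of $M$ as a $\C[\fh]$-module.
\item[(iii)] The KZ functor is fully faithful on projective modules.
\end{enumerate}

Apply Lemma \ref{sum} with $u_0=u$ and $z_0=1$. Condition \eqref{sing} fails
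if and only if all the cokernels $Q_k$ vanish for all $\chi$, that is, if and
only if all the maps $S$ are isomorphisms at $u$. By (i) and BGG reciprocity,
this is equivalent to the semisimplicity of $A$. If $A$ is semisimple, so is
$eAe=\HH_u$. Conversely, by (iii), $A$ is the opposite of the endomorphism
algebra of an $\HH_u$-module, so $A$ is semisimple if $\HH_u$ is. \qed

\subsection{Proof of Theorem \ref{T3}}\label{pf3}

By \eqref{dlog}, it suffices to prove the product formula
\begin{equation}\label{prod}
\sch_\chi^{\chi(1)}=e^{\lambda_\chi(u)}\prod_{\rho\ne\chi}P_{\rho\chi}^{\rho(1)}
\end{equation}
for some affine linear function $\lambda_\chi$.

We have $\chi(1)\,\sch_\chi=\sum_h\chi(h)\chi(h^\vee)$, summed over dual bases
of the Hecke algebra \cite{GP}. Since \eqref{KZ} is linear in $u$, its
monodromy is entire of exponential type, and hence so is $\sch_\chi$. Also
$\sch_\chi(0)\ne0$, because $\C G$ is semisimple. On a line $u=z\,u_0$, the
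function $P_{\rho\chi}$ is a ratio of entire functions of order at most $1$.
Suppose the two sides of \eqref{prod} vanish to the same order at each point
of each such line. By Hadamard's theorem, the logarithm of
$\sch_\chi^{\chi(1)}/\prod P_{\rho\chi}^{\rho(1)}$ is then affine linear on
every line through the origin. It is holomorphic near the origin, so it is
affine linear.

We are reduced to proving, in the notation of Section \ref{dunkl},
\begin{equation}\label{val}
\chi(1)\,\nu(\sch_\chi)=l_++l_-\,,\qquad
l_\pm=\sum_{\pm k>0}\sum_\rho\rho(1)\,J_k(\rho,\chi)\,\nu(k+c_\chi-c_\rho)\,.
\end{equation}

Let $\HH$ be the Hecke algebra over $R$. Since $S$ is invertible over $K$, the
algebra $A\otimes K$ is split semisimple, and
$$
\HH\otimes K=\bigoplus_\rho\End(V_\rho)\,,\qquad V_\rho=e\Delta(\rho)\otimes K\,.
$$
Fix a total order as in (i). Let $\HH^{\ge\chi}$ be the intersection of $\HH$
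with the sum of the factors $\rho\ge\chi$, and define $\HH^{>\chi}$,
$\HH^{\le\chi}$, $\HH^{<\chi}$ similarly. We obtain two lattices in
$\End(V_\chi)$,
$$
\Lambda_+=\HH^{\ge\chi}/\HH^{>\chi}\,,\qquad
\Lambda_-=\HH^{\le\chi}/\HH^{<\chi}\,.
$$

\begin{Lemma}\label{lat}
There are lattices $U_\pm\subset U_\pm'$ in $V_\chi$, with $U_\pm'/U_\pm$ of
length $l_\pm$, such that $\Lambda_\pm=\Hom_R(U'_\pm,U_\pm)$.
\end{Lemma}

\begin{proof}
The ideals of the heredity chain of $A$ are saturated, so they are the ideals
$A^{\ge\chi}$ defined in the same way as for $\HH$. In
$\overline A=A/A^{>\chi}$, there is an idempotent $\eta$ with
$$
\eta\overline A\eta=R\,,\quad\Delta(\chi)=\overline A\eta\,,\quad
\nabla(\chi)=(\eta\overline A)^*\,,\quad
A^{\ge\chi}/A^{>\chi}=\overline A\eta\otimes_R\eta\overline A\,.
$$
Up to a unit, $S$ is induced by the multiplication
$\eta\overline A\times\overline A\eta\to R$. The ideal $A^{\ge\chi}/A^{>\chi}$
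thus acts on $\Delta(\chi)\otimes K$ as $\Hom_R(\nabla(\chi),\Delta(\chi))$.
Multiplying by $e$ on both sides gives the description of $\Lambda_+$, with
$U_+=e\Delta(\chi)$ and $U_+'=e\nabla(\chi)$.

The cokernel of $S$ has a finite filtration by objects of category $\cO$ at
$z_0$. By (ii), the length of $U_+'/U_+$ is the sum of their generic ranks,
which is the value of $(1-\xi)^n\sum_k\dim Q_k\,\xi^k$ at $\xi=1$. By Lemma
\ref{sum}, this value is $l_+$.

For $\Lambda_-$, replace $(\fh,c)$ by $(\fh^*,-c)$. An invariant Hermitian
form identifies $\fh^*$ with the complex conjugate of $\fh$, and the
connection \eqref{KZ} is replaced by
$$
d+\sum_sc(s)\,(1-s)\,d\log\overline{\alpha}_s\,.
$$
Since $d\log\alpha_s+d\log\overline\alpha_s$ is the differential of
$\log|\alpha_s|^2$, the eigenvalues of the local monodromies do not change.
The Hecke algebra is therefore again $\HH$. The labels of the $V_\rho$ are
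also the same. Indeed, both monodromy representations deform $\rho$ from the
semisimple algebra $\C G$ at $z=0$, so their characters agree near $z=0$, and
hence for all $z$. The new category $\cO$ is quasi-hereditary for the reverse
order, and the replacement turns $J_k$ into $J_{-k}$ and $l_+$ into $l_-$. The
first part of the proof now applies.
\end{proof}

The trace form on $\HH$ is perfect. The orthogonal complements of the
saturated submodules $\HH^{\ge\chi}$ and $\HH^{>\chi}$ are $\HH^{<\chi}$ and
$\HH^{\le\chi}$. The form thus induces a perfect pairing of $\Lambda_+$ with
$\Lambda_-$, namely $\tr(h_+h_-)/\sch_\chi$. By Lemma \ref{lat},
$$
\Hom_R(U_-',U_-)=\sch_\chi\cdot\Hom_R(U_+,U_+')\,.
$$
The least valuation of the determinant of an element is $l_-$ on the left and
$\chi(1)\,\nu(\sch_\chi)-l_+$ on the right. This proves \eqref{val}. \qed

\subsection{Dihedral groups}

Let $G$ be the dihedral group of order $2m$, with $m$ odd, in its reflection
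representation. For $m\ge5$, the quotient has no projective symplectic
resolution. Let $D$ be the sum of the reflections, and write the quantum
parameter as $uD$. Denote the trivial and sign characters by $+$ and $-$, and
the characters of degree $2$ by $\rho_j=\rho_{m-j}$. Then $D_\pm=\pm im$ and
$D_{\rho_j}=0$. Moreover, $J_k(\pm,\rho_j)$ equals $1$ if
$k\equiv\pm j\bmod m$ and $0$ otherwise, while
$$
J_k(+,-)=\delta_{m|k}-\delta_{2|k}\,.
$$
In the basis $|\chi\rangle$, consider the column vectors
$$
w_0=|+\rangle-|-\rangle\,,\qquad w_j=|+\rangle-|\rho_j\rangle+|-\rangle\,.
$$
Summing \eqref{pf}, we obtain
$$
\MM_D(u)-\MM_D(0)=\frac\hbar2\,\Big(-\tan\frac u2\ w_0w_0^t
+\sum_{j=1}^{m-1}\cot\Big(\frac u2-\frac{\pi j}m\Big)\,w_jw_j^t\Big)\,.
$$
The diagonal entry at the trivial character is $\hbar$ times the logarithmic
derivative of $\cos\frac u2\,\sin\frac{mu}2/\sin\frac u2$. Up to an
exponential factor, this is the Poincar\'e polynomial of $G$ evaluated at
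$e^{iu}$, in agreement with Theorem \ref{T3}.

\subsection{Other symplectic groups}\label{quat}

If a finite group $G\subset Sp(V)$ preserves no Lagrangian subspace, $V$ has
no splitting on which $t_1$ and $t_2$ can act, and the expansion in Lemma
\ref{first} is not available. The answer also changes. For the quaternion
group of order $8$ in $SL_2$, the quantum product was computed by Hu
\cite{Hu}. Its poles lie on hyperplanes in $12$ directions, one for each
positive root of $D_4$. The group has $5$ irreducible characters, so a formula
in the differences $u_\rho-u_\chi$ could produce at most $10$ directions.
Theorem \ref{T1} therefore does not extend in its present form to all finite
symplectic groups, and we do not know what replaces it.

\end{document}
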